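\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\tz}{\tilde z}

\title{Four-Cycle Free Graphs, Recurrence and Entropy Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\geq 2$ and let $X_\HH$ be the space of graph homomorphisms from $\Z^d$ to a finite
four-cycle free graph $\HH$. Chandgotia proved that $X_\HH$ has the pivot property, and that
it is entropy minimal when $\HH$ is connected. We give a short, self-contained proof of these
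results, in which the second is derived from the first by Poincar\'e recurrence along the
coordinate axes. It needs no graph folding, no slopes, no subadditive ergodic theorem and no
ergodic decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $d\geq 2$ is fixed and $\HH$ is a finite undirected graph with no multiple edges
and no isolated vertices. It is called four-cycle free if it has no self-loops and no subgraph
isomorphic to the cycle $C_4$. We study the shift space $X_\HH$ of graph homomorphisms from
$\Z^d$ to such a graph. The proper $3$-colourings of $\Z^d$ are the best known example.

Chandgotia \cite{C} proved two main theorems about these spaces. The first says that if $\HH$
is connected, then every proper subshift of $X_\HH$ has smaller entropy than $X_\HH$
(Theorem~\ref{thm:minimal}). The second says that two configurations which differ at finitely
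many sites can be joined by single-site changes (Theorem~\ref{thm:pivot}). The case of cycles
goes back to Chandgotia and Meyerovitch \cite{CM}.

Most of the work in \cite{C} goes into the first theorem. It is reduced to showing that
`adapted' ergodic measures of positive entropy have full support. Configurations are lifted to
the universal cover of $\HH$, and the subadditive ergodic theorem provides a slope in every
real direction. A maximal slope forces zero entropy. If no slope is maximal, Egoroff's theorem
gives large spheres on which the lift has small range. An arbitrary pattern is then placed
inside such a sphere in three stages, using a theory of folding for shift spaces.

We keep the reduction and the lifts, and replace the rest. Say that a configuration has a
\emph{cusp} at a site if it takes the same value at all the neighbours of that site. The
argument has three steps.
\begin{enumerate}
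\item A single-site change is possible only at a cusp. By the pivot property, a measure of
positive entropy must therefore see cusps. By Poincar\'e recurrence, some configuration $x$ in
its support has infinitely many cusps on each of the $2d$ coordinate half-axes.
\item The height of a lift of $x$ at a site $i$ lags behind $\|i\|_1$ by an amount which never
decreases as $i$ moves outwards, and which grows at each cusp on a half-axis. So the lag tends
to infinity.
\item Once the lag tends to infinity, a single formula inserts any pattern into $x$ while
changing only finitely many sites.
\end{enumerate}
No rate of growth is needed in the second step, which is why slopes disappear. The argument
also recovers the full support theorem \cite[Theorem 3.4]{C}, without assuming ergodicity
(Theorem~\ref{thm:support}).

Several ingredients are not new. The use of adapted measures comes from \cite{CM,C}, and
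Proposition~\ref{prop:adapted} is a special case of the Lanford--Ruelle theorem \cite{LR};
see also \cite{BS}. The lifting lemma and the proof of the pivot property are shortened
versions of those in \cite{C}, and related covering arguments appear in Wrochna's work on
recolouring \cite{Wr}. The third step is an explicit instance of the Kirszbraun-type extension
theorem for trees of Menz and Tassy \cite{MT}. Chandgotia, Pak and Tassy \cite{CPT} reduce such
extension problems to the coordinate axes, in the same spirit as our second step. We have not
found the recurrence argument in the literature. We prove everything we use, apart from basic
facts about entropy and the two textbook theorems stated in Section~\ref{sec:thermo}.

\section{Hom-Shifts and Entropy Minimality}

We regard $\Z^d$ as a graph in which $i\sim j$ when $\|i-j\|_1=1$, with standard basis
$e_1,\dots,e_d$, and we put $B_n:=\{-n,\dots,n\}^d$. The \emph{hom-shift} of $\HH$ is
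\[
X_\HH:=\{x\in\HH^{\Z^d} : x_i \text{ and } x_j \text{ are adjacent in } \HH
\text{ whenever } i\sim j\}.
\]
It carries the product topology and the shift maps $(\sigma^i x)_j:=x_{i+j}$. Two
configurations are \emph{homoclinic} if they agree at all but finitely many sites. Every edge
of $\Z^d$ lies inside $B_n$ or outside $B_{n-1}$. Hence if $x,y\in X_\HH$ agree on
$B_n\setminus B_{n-1}$, then overwriting $x$ with $y$ on $B_n$ gives an element of $X_\HH$. We
call this \emph{gluing}.

A \emph{subshift} of $X_\HH$ is a non-empty closed shift-invariant subset $Y$. Writing
$\LL_n(Y):=\{y|_{B_n}:y\in Y\}$, its \emph{topological entropy} is
\[
h_{top}(Y):=\lim_{n\to\infty}\frac{\log|\LL_n(Y)|}{|B_n|}.
\]
We call $X_\HH$ \emph{entropy minimal} if $h_{top}(Y)<h_{top}(X_\HH)$ for every subshift
$Y\neq X_\HH$.

\begin{thm}[{\cite[Theorem 2.2]{C}}]\label{thm:minimal}
If $\HH$ is connected and four-cycle free, then $X_\HH$ is entropy minimal.
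\end{thm}

The four-cycle free condition will be used in the following form:
\begin{equation}\label{eq:c4}
\text{two distinct vertices of $\HH$ have at most one common neighbour.}
\end{equation}

\section{Thermodynamic Formalism}\label{sec:thermo}

By a \emph{measure} we mean a shift-invariant Borel probability measure $\mu$ on $X_\HH$. Its
support $\supp\mu$ is a subshift. If $x$ has law $\mu$ and $\Ent$ denotes Shannon entropy, the
\emph{entropy} of $\mu$ is $h_\mu:=\lim_n \Ent(x|_{B_n})/|B_n|$. A random variable with $k$
values has Shannon entropy at most $\log k$, so $h_\mu\leq h_{top}(\supp\mu)$. We quote two
classical results.

\smallskip
\noindent\emph{Variational principle} \cite{K}. For every subshift $Y$ there is a measure $\mu$
with $\supp\mu\subset Y$ and $h_\mu=h_{top}(Y)$.

\smallskip
\noindent\emph{Poincar\'e recurrence} \cite{Wa}. If a map $T$ preserves a probability measure
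and $C$ is a measurable set, then almost every $x\in C$ has $T^nx\in C$ for infinitely many
$n\geq1$.

\smallskip
A measure $\mu$ is \emph{adapted} if every element of $X_\HH$ which is homoclinic to an element
of $\supp\mu$ belongs to $\supp\mu$. The next fact is standard, and we include its proof.

\begin{prop}\label{prop:adapted}
If $h_\mu=h_{top}(X_\HH)$, then $\mu$ is adapted.
\end{prop}

\begin{proof}
Let $x\in\supp\mu$ and $y\in X_\HH$ be homoclinic, and let $n$ be any integer such that they
agree outside $B_{n-1}$. Put $a:=x|_{B_n}$ and $b:=y|_{B_n}$. The cylinder set $[a]$ has
positive measure, and it suffices to show the same for $[b]$. Suppose that $\mu([b])=0$.

Take $N$ with $2N+1$ a multiple of $2n+1$, and tile $B_N$ by translates of $B_n$. Let $\xi$ be
the restriction to $B_N$ of a configuration with law $\mu$. Obtain $\eta$ from $\xi$ by tossing
an independent fair coin for each tile that shows $a$, and writing $b$ on that tile in case of
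heads. By gluing, $\eta\in\LL_N(X_\HH)$. Almost surely no tile of $\xi$ shows $b$, so $\eta$
determines both $\xi$ and the tosses. Therefore
\[
\log|\LL_N(X_\HH)|\geq\Ent(\eta)=\Ent(\xi)+\frac{|B_N|}{|B_n|}\,\mu([a])\log 2 .
\]
Dividing by $|B_N|$ and letting $N\to\infty$ gives $h_{top}(X_\HH)>h_\mu$, a contradiction.
\end{proof}

In Section~\ref{sec:proofs} we prove the following.

\begin{thm}\label{thm:support}
If $\HH$ is connected and four-cycle free, then every adapted measure $\mu$ with $h_\mu>0$ has
$\supp\mu=X_\HH$.
\end{thm}

Theorem~\ref{thm:minimal} follows from it. If $\HH$ is a single edge, then $X_\HH$ is one orbit
of two points and has no proper subshift. Otherwise some vertex $b$ has distinct neighbours $a$
and $c$. Writing $b$ at the even sites and choosing freely between $a$ and $c$ at the odd sites
shows that $h_{top}(X_\HH)>0$. Now let $Y$ be a subshift with $h_{top}(Y)=h_{top}(X_\HH)$. The
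variational principle gives a measure $\mu$ on $Y$ with $h_\mu=h_{top}(X_\HH)>0$. It is adapted
by Proposition~\ref{prop:adapted}, so $Y\supset\supp\mu=X_\HH$.

\section{The Pivot Property}

A \emph{pivot} is a pair of elements of $X_\HH$ which differ at exactly one site. We say that
$X_\HH$ has the \emph{pivot property} if any two homoclinic elements are joined by a finite
chain of pivots.

\begin{thm}[{\cite[Theorem 4.1]{C}}]\label{thm:pivot}
If $\HH$ is four-cycle free, then $X_\HH$ has the pivot property.
\end{thm}

The proof, in Section~\ref{sec:proofs}, uses only Lemma~\ref{lem:lift}. The following
consequence connects the two main theorems. Recall that $x$ has a \emph{cusp} at $i$ if $x$ is
constant on the $2d$ neighbours of $i$, and let $C\subset X_\HH$ be the set of configurations
with a cusp at the origin.

\begin{corollary}\label{cor:cusp}
If $\HH$ is four-cycle free and $h_\mu>0$, then $\mu(C)>0$.
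\end{corollary}

\begin{proof}
Suppose that $\mu(C)=0$. Since $C$ is open and $\supp\mu$ is shift-invariant, no element of
$\supp\mu$ has a cusp anywhere. If $(x,y)$ is a pivot with $x_i\neq y_i$, then for each
$j\sim i$ the vertex $x_j$ is a common neighbour of $x_i$ and $y_i$, so $x$ has a cusp at $i$
by \eqref{eq:c4}. Thus no element of $\supp\mu$ belongs to a pivot, and by
Theorem~\ref{thm:pivot} each is homoclinic only to itself. By gluing, two elements of
$\supp\mu$ which agree on $B_n\setminus B_{n-1}$ must then agree on $B_n$. Hence
$|\LL_n(\supp\mu)|\leq|\HH|^{|B_n\setminus B_{n-1}|}$, and so $h_\mu=0$.
\end{proof}

\section{Universal Covers}

In this section and the next, $\HH$ is connected and four-cycle free. Choose a vertex $o$. The
\emph{universal cover} $E_\HH$ is the tree whose vertices are the finite non-backtracking walks
in $\HH$ starting at $o$. Its root is the walk of length zero, and the parent of any other walk
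is obtained by deleting its last step. Let $\pi(p)$ be the final vertex of the walk $p$. The
map $\pi:E_\HH\to\HH$ is a graph homomorphism, and it is onto because $\HH$ is connected.

If $\pi(p)=a$ and $b$ is adjacent to $a$, then $p$ has exactly one neighbour in $E_\HH$ with
final vertex $b$. It is the parent of $p$ if the parent ends at $b$, and otherwise it is $p$
with $b$ appended. We denote it by $p\cdot b$. By uniqueness,
\begin{equation}\label{eq:back}
(p\cdot b)\cdot a=p .
\end{equation}
A \emph{lift} of $x\in X_\HH$ is a graph homomorphism $\tx:\Z^d\to E_\HH$ with $\pi\circ\tx=x$.
Equivalently, $\pi\circ\tx=x$ and $\tx_j=\tx_i\cdot x_j$ whenever $i\sim j$.

\begin{lemma}[Existence of Lifts]\label{lem:lift}
Let $x\in X_\HH$, $i_0\in\Z^d$ and $p\in E_\HH$ satisfy $\pi(p)=x_{i_0}$. Then $x$ has a lift
with $\tx_{i_0}=p$. Homoclinic configurations have lifts which agree at all but finitely many
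sites.
\end{lemma}

\begin{proof}
Given a site $i$, take a lattice walk $i_0,i_1,\dots,i_k=i$ and put
$\tx_i:=(\cdots(p\cdot x_{i_1})\cdots)\cdot x_{i_k}$. We must check that this does not depend on
the walk. Any two lattice walks from $i_0$ to $i$ are related by moves of two kinds: inserting
or deleting a step followed by its reverse, and replacing two consecutive sides of a unit square
by the other two. (Sort the steps by coordinate direction, then cancel.) The first move has no
effect, by \eqref{eq:back}. In the second, $x$ reads $a,b,c$ along one route and $a,b',c$ along
the other. By \eqref{eq:c4}, either $b=b'$, and the routes read the same, or $a=c$, and by
\eqref{eq:back} both return to the vertex of $E_\HH$ at which they began. So $\tx$ is well
defined, and it is a lift.

If $x$ and $y$ agree outside $B_n$, lift them using the same $i_0\notin B_n$ and the same $p$.
The complement of $B_n$ is connected because $d\geq2$, so the two lifts agree on it.
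\end{proof}

\section{Height Functions}

The \emph{height} $|p|$ of $p\in E_\HH$ is the number of steps of $p$. The \emph{height
function} of a lift $\tx$ is $i\mapsto|\tx_i|$. It changes by exactly one along each edge of
$\Z^d$, as does $i\mapsto\|i\|_1$. Let $V:=\{\pm e_1,\dots,\pm e_d\}$.

\begin{lemma}\label{lem:lag}
Let $x\in X_\HH$, and suppose that for each $v\in V$ there are infinitely many $n\geq1$ such
that $x$ has a cusp at $nv$. Then every lift of $x$ satisfies
\begin{equation}\label{eq:lag}
\|i\|_1-|\tx_i|\longrightarrow\infty\qquad\text{as }\|i\|_1\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta(i):=\|i\|_1-|\tx_i|$, and call a lattice step \emph{outward} if it increases
$\|i\|_1$. Then $\delta$ does not decrease along outward steps. If $x$ has a cusp at $nv$, then
\[
\tx_{(n+1)v}=\tx_{nv}\cdot x_{(n+1)v}=\tx_{nv}\cdot x_{(n-1)v}=\tx_{(n-1)v},
\]
so $\delta((n+1)v)=\delta((n-1)v)+2$. Hence $\delta(nv)\to\infty$ for each $v\in V$. A site $i$
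with $\|i\|_\infty=n$ can be reached by outward steps from one of the sites $nv$, so
$\delta(i)\geq\min_{v\in V}\delta(nv)$.
\end{proof}

\begin{lemma}\label{lem:patch}
Let $x,y\in X_\HH$ have lifts $\tx,\ty$ such that $|\tx_0|$ and $|\ty_0|$ are even and $\tx$
satisfies \eqref{eq:lag}. Then $y$ is a limit of elements of $X_\HH$ homoclinic to $x$.
\end{lemma}

\begin{proof}
For $p\in E_\HH$ and $k\geq0$, let $p[k]$ be the walk formed by the first $\min(k,|p|)$ steps
of $p$. For an even integer $M>0$ define
\[
\tz_i:=\begin{cases}
\ty_i\big[M-\|i\|_1\big]&\text{if }\|i\|_1\leq M,\\[2pt]
\tx_i\big[\|i\|_1-M\big]&\text{if }\|i\|_1\geq M.
\end{cases}
\]
When $\|i\|_1=M$, both lines give the root.

We check that $\tz$ is a graph homomorphism. Two adjacent sites $i,j$ are always covered by the
same line of the definition, say the second; the first is treated identically. One of
$\tx_i,\tx_j$ extends the other, so $\tz_i$ and $\tz_j$ are initial segments of a single walk.
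The length $|\tz_i|$ is the minimum of $|\tx_i|$ and $\|i\|_1-M$. Both of these numbers have the
parity of $\|i\|_1$, and both change by one when $i$ is replaced by $j$. So $|\tz_i|$ and
$|\tz_j|$ differ by at most one and have opposite parities. Hence $\tz_i$ and $\tz_j$ are
adjacent.

Thus $z:=\pi\circ\tz$ lies in $X_\HH$. We have $z_i=x_i$ whenever $\|i\|_1-|\tx_i|\geq M$, so
$z$ is homoclinic to $x$ by \eqref{eq:lag}. We have $z_i=y_i$ whenever $\|i\|_1+|\ty_i|\leq M$,
so $z\to y$ as $M\to\infty$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:pivot}]
Homoclinic configurations $x,y$ take their values in one component of $\HH$, so we may assume
that $\HH$ is connected. By Lemma~\ref{lem:lift} they have lifts for which
$S:=\sum_i\dist(\tx_i,\ty_i)$ is finite, where $\dist$ is the distance in $E_\HH$. Each term is
even, since the lifts agree somewhere and $E_\HH$ is bipartite. We use induction on $S$. If
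$S=0$, then $x=y$.

Otherwise, among the sites with $\tx_i\neq\ty_i$, choose one which maximises
$\max(|\tx_i|,|\ty_i|)$. By symmetry we may assume that $|\tx_i|\geq|\ty_i|$. Then $\ty_i$ is not
a descendant of $\tx_i$. So the path in $E_\HH$ from $\tx_i$ to $\ty_i$, whose length is at
least two, begins $\tx_i,q,r$, where $q$ is the parent of $\tx_i$.

We claim that $\tx_j=q$ for every $j\sim i$. If not, some $\tx_j$ is a child of $\tx_i$, and
maximality forces $\ty_j=\tx_j$. Then $\ty_i$ is a neighbour of $\tx_j$ of smaller height, so it
is the parent $\tx_i$ of $\tx_j$. This contradicts $\tx_i\neq\ty_i$.

By the claim, changing $\tx_i$ to $r$ gives another graph homomorphism from $\Z^d$ to $E_\HH$,
and it lowers $S$ by two. Since $\tx_i$ and $r$ are distinct neighbours of $q$, they have
distinct images under $\pi$. So this change projects to a pivot in $X_\HH$, and the induction
is complete.
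\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
By Corollary~\ref{cor:cusp}, $\mu(C)>0$. Apply Poincar\'e recurrence to $C$ and to each of the
$2d$ maps $\sigma^v$ with $v\in V$. This gives some $x\in\supp\mu$ which, for every $v\in V$, has
a cusp at $nv$ for infinitely many $n\geq1$. Construct $E_\HH$ with $o:=x_0$, and let $\tx$ be a
lift of $x$ such that $\tx_0$ is the root. By Lemma~\ref{lem:lag}, $\tx$ satisfies
\eqref{eq:lag}.

Let $y\in X_\HH$ be arbitrary and let $\ty$ be a lift of it. One of $|\ty_0|$ and $|\ty_{e_1}|$
is even, so by Lemma~\ref{lem:patch} either $y$ or $\sigma^{e_1}y$ is a limit of configurations
homoclinic to $x$. These configurations lie in $\supp\mu$ because $\mu$ is adapted. As
$\supp\mu$ is closed and shift-invariant, it contains $y$.
\end{proof}

\section{Further Directions}

Condition \eqref{eq:c4} enters twice: it provides the lifts, and it forces pivots to occur at
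cusps. Both conclusions fail for $\HH=C_4$. The argument above therefore does not address the
question, raised in \cite{C}, of which connected graphs with four-cycles have entropy minimal
hom-shifts.

\end{document}
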